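\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How the glass transition temperature of a thin polymer film passes from weak to strong adsorption: solution of the percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The glass transition temperature $T_g$ of a thin polymer film is lowered on a neutral substrate and raised on an attractive one. In the model based on the percolation of slow domains, Long and Sotta estimated the cross-over from the mean number of contacts between an aggregate and the substrate. We solve this problem without averaging. For a film $n$ domains thick, under a probe $R$ domains wide, $T_g$ is given by $n\kappa+m\phi_n\simeq 2\ln R$. Here $\kappa$ is the inverse bulk correlation length, $\phi_n$ is the decay rate of the distribution of contacts, and $m$ is inversely proportional to the adsorption energy $\epsilon$. We prove this law on the cubic lattice, with an error bound valid for all thicknesses, adsorption energies and temperatures, critical regions included. We also prove that the mean-contact criterion fails by a power of $\epsilon$, and we relate $\phi_n$ to the radius of the aggregates. Under the usual scaling hypotheses, the single law $\epsilon^{18/43}$ is replaced by three regimes: an onset in $\epsilon^{36/91}$, a nearly linear rise which is independent of the thickness, and a saturation in $1/\epsilon$.
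\end{abstract}
\maketitle

\section{\textbf{Introduction}}

The viscosity of a glass forming liquid grows smoothly, by many orders of magnitude, as the liquid is cooled. By convention, the glass transition temperature $T_g$ is reached when the dominant relaxation time is $\tau_g\approx100$ s \cite{angell}. In polymer films ten or twenty nanometers thick, this temperature can differ from its bulk value by tens of kelvins. It is lowered when the film interacts weakly with its substrate \cite{keddie} and raised when the film is strongly adsorbed \cite{zanten}. Tuning the interaction leads from one behaviour to the other, both in experiments \cite{fryer} and in simulations \cite{lang}.

Near $T_g$, slow and fast domains of size $\xi\approx2$--$4$ nm coexist in the liquid \cite{ediger}. Long and Lequeux \cite{lequeux} identified the glass transition with the percolation of the slow domains. For a film of thickness $h$, they found a negative shift $\Delta T_g^-(h)$ if it is suspended and a positive shift $\Delta T_g^+(h)$ if it is strongly adsorbed. Long and Sotta \cite{ls} then considered a finite adsorption energy $\epsilon$ per monomer. They observed that a slow aggregate has to desorb as a whole, and they equated to $\tau_g$ the desorption time of an aggregate having the mean number of contacts. This gives
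\begin{equation}
\Delta T_g(h,\epsilon)=\Delta T_g^-(h)\left[1-(\epsilon/\epsilon_c)^{1/\gamma_2}\right],
\qquad \epsilon_c\propto h^{-(1-\eta_3)}, \label{old}
\end{equation}
where $\gamma_2=43/18$ and $\eta_3$ are exponents of 2D and 3D percolation. The formula has to be cut off by hand at $\Delta T_g^+$, whose prefactor is adjustable.

The model has since been extended to a wide range of time scales \cite{merabia}, to the local $T_g$ near an interface \cite{lipson} and, numerically, to the mechanical response of confined films \cite{dequidt}. The percolation of immobile domains has been studied by molecular dynamics \cite{baljon}. A different, microscopic theory describes supported films in detail, but it represents the substrate by an effective parameter and does not include adsorption explicitly \cite{phan}. To our knowledge, the dependence on $\epsilon$ in the percolation model has been treated analytically only by scaling estimates such as equation~(\ref{old}).

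Our purpose is to calculate this dependence, keeping the physical assumptions of Ref.~\cite{ls} and using the whole distribution of the number of contacts. The result is a single equation for the entire cross-over, with a controlled error. Section II defines the model and section III treats the two limiting cases. In section IV we derive the cross-over law, equation~(\ref{main}), and its consequences. We show in section V why the mean number of contacts cannot be used, and we turn to experiments in section VI.

\section{\textbf{Model for the glass transition in a supported film}}

Following Refs.~\cite{lequeux,ls}, we divide the liquid into independent subunits of $N_c$ monomers. A subunit is slow if its relaxation time exceeds $\tau_g$. The fraction $p$ of slow subunits is related to the temperature by
\begin{equation}
\frac{T-T_g}{T_g}=\frac{u(p)-u(p_c)}{N_c^{1/2}}. \label{Tp}
\end{equation}
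Here $T_g$ is the bulk transition temperature, $p_c$ is the bulk percolation threshold, and $u(p)$ is the value which a standard Gaussian variable exceeds with probability $p$.

We place the subunits on the bonds of the cubic lattice, so that $p_c\approx0.2488$. The film is $\mathbb Z^2\times\{0,\dots,n\}$, with $n=h/\xi\ge1$. The substrate is the plane $z=0$ and the free surface is the plane $z=n$. Lateral distances are measured with the maximum norm on $\mathbb Z^2$. An \emph{aggregate} is a connected component of the graph of slow bonds, and its \emph{contacts} are its sites on the substrate.

Each contact carries $N_2\approx N_c^{2/3}$ adsorbed monomers. An aggregate with $S$ contacts desorbs in a time $\tau_0\exp(N_2\epsilon S/T)$, where $\tau_0$ is microscopic \cite{ls}. We call it \emph{anchored} if this time is at least $\tau_g$, that is if
\begin{equation}
S\ge m=\lceil\epsilon_0/\epsilon\rceil,\qquad \epsilon_0=\frac{T\ln(\tau_g/\tau_0)}{N_2}. \label{m}
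\end{equation}
For $N_c=100$ and $\tau_0=10^{-12}$ s, one has $\epsilon_0\approx1.5\,T$. We regard $\epsilon/T$, or equivalently $m$, as the control parameter.

A probe which touches an anchored aggregate cannot move without deforming it, and therefore finds the film glassy \cite{ls}. We take as the probe a square of $R\times R$ sites of the free surface, with $R\ge2$. Let $\Pi$ be the probability that a given site of the free surface belongs to an anchored aggregate, and let $H$ be the probability that at least one site of the probe does. We define the transition of the film by
\begin{equation}
H(p_g)=1/2, \label{def}
\end{equation}
and equation~(\ref{Tp}) converts $p_g$ into a temperature. Other conventions are considered in section V.

In what follows $0<p<1$. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless otherwise stated they do not depend on $n$, $m$, $R$ or $p$. We use the following standard facts \cite{grimmett}.

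(i) Increasing events are positively correlated (FKG inequality). The probability that they occur on disjoint sets of bonds is at most the product of their probabilities (BK inequality).

(ii) In $\mathbb Z^3$, the probability $\pi(r)$ that the origin is joined to the boundary of the cube $[-r,r]^3$ satisfies, for $r\ge1$,
\begin{equation}
c\,r^{-2}e^{-r\kappa(p)}\le\pi(r)\le C\,r^2e^{-r\kappa(p)}. \label{kappa}
\end{equation}
The inverse correlation length $\kappa$ is continuous and at most $\ln(1/p)$. It is positive for $p<p_c$, vanishes for $p\ge p_c$, and diverges as $p\to0$ (Theorems 6.10 and 6.14 of Ref.~\cite{grimmett}).

(iii) For an increasing event which depends on finitely many bonds, $\ln P/\ln p$ is a non-increasing function of $p$ (Theorem 2.38 of Ref.~\cite{grimmett}). This property passes to monotone limits of such events.

(iv) Below the percolation threshold, in the bulk or in a film, the mass of an aggregate has an exponential tail \cite{av}.

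\section{\textbf{Glass transition in suspended films and in strongly adsorbed films}}

\subsection{\textbf{Suspended films}}

Let us explore the aggregate of a site. Each time it enters a new vertical column, we examine at once the $n$ vertical bonds of that column. With probability $p^n$, whatever has been seen before, they are all slow and supply a new contact. The probability of entering $j$ columns without collecting $m$ contacts thus tends to zero as $j\to\infty$, uniformly for $p$ bounded away from zero.

It follows that $\Pi$ and $H$ are locally uniform limits of polynomials in $p$. They are therefore continuous, and equation~(\ref{def}) has a solution, which is unique by (iii). It follows also that an infinite aggregate is anchored for every $m$. When $\epsilon\to0$, only infinite aggregates remain anchored, and for a large probe $p_g$ tends to the percolation threshold $p_n$ of the film. One has $p_n>p_c$ \cite{grimmett}, and we recover the negative shift $\Delta T_g^-$ of Ref.~\cite{lequeux}.

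\subsection{\textbf{Strongly adsorbed films}}

For $\epsilon\ge\epsilon_0$ one contact is enough, and $\Pi$ is the probability of crossing the film. By equation~(\ref{kappa}) it is at most $Cn^2e^{-n\kappa}$.

We shall need a lower bound for a start at any height $1\le z\le n$. With probability at least $\pi(z)/6$, a slow path inside $[-z,z]^3$ joins the origin to the top face. The part of this path which follows its last visit to height $0$ lies in the film, and there are at most $(2z+1)^4$ possibilities for its two ends. We select the most probable pair. By translation invariance, there is a lateral vector $v_z$ such that, for every $v\in\mathbb Z^2$,
\begin{equation}
P\big[(v,z)\text{ is joined to }(v+v_z,0)\text{ within lateral distance }2n\text{ of }v\big]\ge c\,n^{-6}e^{-n\kappa}. \label{cross}
\end{equation}
This also holds for $z=0$, with $v_0=0$. Crossing the film thus costs $\kappa$ per layer in $-\ln\Pi$, up to a term of order $\ln (n+1)$.

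\section{\textbf{Film with a finite adsorption energy}}

For general $m$, an aggregate which holds the probe must cross the film and collect $m$ contacts. The same bonds could serve both purposes, but we are going to show that the two costs simply add. Throughout this section we write
\begin{equation}
L=\ln\frac{n+m}{p}\ \ge\ \ln2 .
\end{equation}

\subsection{\textbf{The cost of a contact}}

Let $g(k)$ be the probability that the aggregate of the origin, a substrate site, has at least $k$ contacts. For a substrate site $w$ with first coordinate $w_1\ge0$, let $E_w(k)$ be the event that this aggregate contains $w$ and has at least $k$ contacts with first coordinate in $[0,w_1]$. We put
\begin{equation}
f(k)=p\,\sup_wP[E_w(k)] .
\end{equation}
The function $f$ is non-increasing, with $f(1)=p$ and $f\le g$.

Suppose that $E_w(k)$ occurs, that the bond from $w$ to $w+e_1$ is slow, and that the translate of $E_{w'}(k')$ by $w+e_1$ occurs. The two sets of contacts lie in disjoint strips, so $E_{w+e_1+w'}(k+k')$ occurs. The FKG inequality gives
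\begin{equation}
f(k+k')\ge f(k)f(k'). \label{super}
\end{equation}
As in the classical treatment of the mass of clusters \cite{kunz}, the limit
\begin{equation}
\phi_n(p)=-\lim_{k\to\infty}k^{-1}\ln f(k)
\end{equation}
therefore exists, with $f(k)\le e^{-k\phi_n}$ and $0\le\phi_n\le\ln(1/p)$. We shall see that $\phi_n$ is also the decay rate of $g$.

For a finite set $Q$ of substrate sites, let $A_Q(k)$ be the event that some aggregate contains at least $k$ sites of $Q$. Summing over a leftmost and a rightmost site among them, we obtain
\begin{equation}
P[A_Q(k)]\le p^{-1}|Q|^2f(k)\le p^{-1}|Q|^2e^{-k\phi_n}. \label{A}
\end{equation}
The sum of the two costs, which we want to compare with $-\ln\Pi$, is
\begin{equation}
I=n\kappa(p)+m\phi_n(p).
\end{equation}

\subsection{\textbf{Lateral extension of the aggregates}}

The lateral correlation length diverges at $p_n$, and we must keep it out of our estimates. Let $B_r(x)$ be the part of the film within lateral distance $r$ of a site $x$. Let $\psi_r(x)$ be the mean number of sites at lateral distance exactly $r$ which are joined to $x$ inside $B_r(x)$. We set
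\begin{equation}
\ell=(n+m)^{C_0},\qquad D_k=\ell\,\lceil8+k\log_2(1/p)\rceil,\qquad D=D_{n+m},
\end{equation}
where $C_0$ is a large fixed integer. Note that $\ln D_k\le C(L+\ln k)$. We denote by $\Pi_{\rm loc}\le\Pi$ the probability that a site $x$ of the free surface is joined to at least $m$ contacts inside $B_D(x)$. There are two cases.

\emph{Extended case: some site $x$ has $\psi_r(x)>1/2$ for all $1\le r\le\ell$.} Taking $r=\ell$ and using equation~(\ref{kappa}), we get $e^{\ell\kappa}\le Cn\ell^3$. Hence $n\kappa\le1$ if $C_0$ is large enough.

Let $Q$ be the set of substrate sites of $B=B_{\ell+2n}(x)$, and let $Z$ be the number of them joined to $x$ inside $B$. On average, more than $\ell/2$ sites are joined to $x$ inside $B_\ell(x)$, so more than $\ell/(2n+2)$ lie at one particular height. Equation~(\ref{cross}) and the FKG inequality give $\langle Z\rangle\ge c\,n^{-7}\ell$. This is at least $m+1$ if $C_0$ is large enough. Since $Z\le|Q|$, we find $P[Z\ge m]\ge1/|Q|$.

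Equation~(\ref{A}) now gives $e^{-m\phi_n}\ge f(m)\ge p|Q|^{-3}$. Moreover, some fixed site of $Q$ is joined inside $B$ to $m$ contacts with probability at least $|Q|^{-2}$. We join that site to the free surface by equation~(\ref{cross}) and FKG. All the bonds used lie within lateral distance $2\ell+6n\le D$ of the surface site. In the extended case we have thus shown that
\begin{equation}
I\le CL,\qquad f(m)\ge e^{-CL},\qquad e^{-CL}\le\Pi_{\rm loc}\le\Pi\le1. \label{ext}
\end{equation}

\emph{Confined case: every site $x$ has $\psi_r(x)\le1/2$ for some $1\le r\le\ell$.} We use Hammersley's argument \cite{hammersley}. A path which starts at $x$ is cut at its first visit to lateral distance $r$, and the BK inequality is applied to the two parts. After $j$ iterations,
\begin{equation}
P[x\text{ is joined to lateral distance }j\ell]\le2^{-j}. \label{conf}
\end{equation}
In particular, distance $D_k$ is reached with probability at most $p^k/2$. Straight paths give $g(k)\ge p^k$ and $\Pi\ge p^{n+m}$. Confining the aggregate within distance $D_k$ therefore reduces $g(k)$ by a factor of at most $2$, and likewise
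\begin{equation}
\Pi_{\rm loc}\ge\Pi/2. \label{loc}
\end{equation}
The next two subsections deal with the confined case.

\subsection{\textbf{Lower bound on the anchoring probability}}

We need a converse of inequality~(\ref{super}). We obtain it by cutting trees in two, a device known from the enumeration of lattice trees \cite{jvr}.

A finite tree with $M\ge2$ marked vertices has a vertex whose removal leaves branches with at most $M/2$ marks each. If this vertex is marked, we count its mark as one more branch. Either one branch has at least $M/3$ marks, or we can add branches until their total first reaches $M/3$. In both cases the tree splits into two bond-disjoint subtrees, to which $M_1$ and $M_2=M-M_1$ marks are assigned, with $M/3\le M_i\le2M/3$.

We apply this to a spanning tree of an aggregate confined to $B_{D_M}(0)$, with $M$ of its contacts marked. Let $Q$ be the set of substrate sites of this box. The BK inequality and equation~(\ref{A}) give
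\[
f(M)\le g(M)\le2Mp^{-2}|Q|^4\max_{M_1}f(M_1)f(M_2).
\]
In terms of $b(k)=\ln f(k)+k\phi_n\le0$, every $M\ge2$ thus admits a splitting such that
\begin{equation}
b(M)\le b(M_1)+b(M_2)+C(L+\ln M). \label{split}
\end{equation}

Fix an integer $1\le l\le m$. Starting from a very large $M$, we split every piece of size at least $3l$. The final pieces have sizes in $[l,3l)$, so there are at least $M/(3l)$ of them. Each splitting reduces sizes by a factor of at least $3/2$. The pieces with sizes in $[3l(3/2)^i,3l(3/2)^{i+1})$ are therefore disjoint, and there are at most $(2/3)^iM/(3l)$ of them. Each contributes an error of at most $C(L+i)$ in equation~(\ref{split}). Summing over $i\ge0$, we find
\[
b(M)\le\frac{M}{3l}\Big[\max_{l\le k<3l}b(k)+CL\Big].
\]
But $b(M)/M\to0$ as $M\to\infty$. Every interval $[l,3l)$ with $l\le m$ must then contain an integer $k$ with $b(k)\ge-CL$. We call such integers good.

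We now build $m$ from good integers. From a remainder $r$, initially equal to $m$, we subtract a good integer in $[\lceil r/3\rceil,3\lceil r/3\rceil)$. The new remainder lies in $[-1,2r/3]$. We do this $j=\lceil\log_{3/2}(2+m\phi_n/L)\rceil$ times, stopping earlier if $r\le0$. If a remainder $r\ge1$ is left, we take one last good integer in $[r,3r)$.

The sum $M'$ of these integers satisfies $0\le M'-m\le1+2(2/3)^jm$, so that $(M'-m)\phi_n\le3L$. Using $f(m)\ge f(M')$ and inequality~(\ref{super}), we get
\begin{equation}
\ln g(m)\ge\ln f(m)\ge-m\phi_n-CL\ln(2+m\phi_n/L). \label{glow}
\end{equation}
By equation~(\ref{ext}), this is true in the extended case as well. Finally, equation~(\ref{cross}) and the FKG inequality give $\Pi\ge c\,n^{-6}e^{-n\kappa}g(m)$. Together with equation~(\ref{loc}), this yields
\begin{equation}
\ln\Pi_{\rm loc}\ge-I-CL\ln(2+I/L). \label{low}
\end{equation}

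\subsection{\textbf{Upper bound on the anchoring probability}}

Let $x$ be a site of the free surface. Let $V$ be the number of sites of $B_D(x)$ and $Q$ the set of its substrate sites. We put $X=mV^2/p$, so that $e^L\le X\le e^{CL}$. Equations~(\ref{A}) and (\ref{loc}) give a first bound,
\begin{equation}
\Pi\le2Xe^{-m\phi_n}. \label{crude}
\end{equation}
This is all we need if $\kappa=0$. If $\kappa>0$, we define
\[
d=\lceil C_1L/\kappa\rceil,\qquad s=1+\lceil\log_2(2+I/L)\rceil,
\]
with a large fixed $C_1$. Since $\kappa\le L$, we have $sd\kappa\le CL\ln(2+I/L)$. Equation~(\ref{crude}) is thus also sufficient if $n\le sd$, and we may assume that $n>sd$.

We call \emph{descent} a slow path in $B_D(x)$ whose ends differ in height by $d$. By equation~(\ref{kappa}), the probability $q$ that a descent exists is at most $CVn^2e^{-C_1L}$. We choose $C_1$ so that
\begin{equation}
q\le1/(4X^2). \label{q}
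\end{equation}
When the aggregate is cut at some height, each piece below the cut brings a factor $X$ into our bound. We look for a height at which these factors are compensated by the descents just above.

On the event which defines $\Pi_{\rm loc}$, there is a slow tree in $B_D(x)$ which is rooted at $x$ and contains $m$ marked contacts. We prune it so that every vertex is marked or has a marked descendant. For $1\le j\le s$, let $Y_j$ be the set of its vertices at height $jd$ which have no ancestor at that height. The subtrees issued from the vertices of $Y_j$ are disjoint. Each contains a mark, and together they contain all the marks. From each vertex of $Y_j$, a descent in the tree leads to $Y_{j-1}$, or to the substrate if $j=1$.

If $|Y_1|\ge2^{s-1}$, there are $2^{s-1}$ disjoint descents. By the BK inequality, this has probability at most $q^{2^{s-1}}\le e^{-I}$.

Otherwise, since $|Y_s|\ge1$, there is a level $2\le j\le s$ at which $t=|Y_j|$ and $J=|Y_{j-1}|$ satisfy $J\le2t$. The tree then contains, on disjoint sets of bonds:
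\begin{itemize}
\item a path from $x$ to a vertex of $Y_s$, at height $sd$;
\item $t$ descents from $Y_j$ to $Y_{j-1}$;
\item $J$ subtrees which realise $A_Q(k_1),\dots,A_Q(k_J)$, with $k_i\ge1$ and $\sum_ik_i=m$.
\end{itemize}
There are at most $m^J$ choices for the $k_i$. By the BK inequality and equations~(\ref{kappa}), (\ref{A}) and (\ref{q}), the probability of this second possibility is at most
\[
Cn^2e^{-(n-sd)\kappa}\,e^{-m\phi_n}\sum_{t\ge1}q^t\sum_{J=1}^{2t}X^J
\ \le\ Cn^2e^{sd\kappa}e^{-I}\sum_{t\ge1}2\cdot4^{-t}.
\]
Adding the two contributions and using equation~(\ref{loc}), we obtain
\begin{equation}
\ln\Pi\le-I+CL\ln(2+I/L). \label{up}
\end{equation}

\subsection{\textbf{The glass transition temperature}}

Equations~(\ref{ext}), (\ref{low}) and (\ref{up}) cover all cases. We have proved that, \emph{for all $n\ge1$, $m\ge1$ and $0<p<1$,}
\begin{equation}
\big|\ln\Pi+n\kappa(p)+m\phi_n(p)\big|\le CL\ln(2+I/L), \label{Pi}
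\end{equation}
\emph{and that the same holds for $\Pi_{\rm loc}$.}

Several properties of $\phi_n$ follow. At fixed $n$, equation~(\ref{Pi}) shows that $-m^{-1}\ln\Pi$ tends to $\phi_n$ locally uniformly in $p$, so $\phi_n$ is continuous. The FKG inequality gives $p^ng(m)\le\Pi\le p^{-n}g(m)$, so $\phi_n$ is the decay rate of $g$. It is positive for $p<p_n$ by (iv), and it vanishes for $p\ge p_n$ by section III A and continuity. By (iii), $I/\ln(1/p)$ is non-increasing. Hence $I$ decreases continuously and strictly from $\infty$ to $0$ on $(0,p_n]$.

We now return to the probe, and set
\begin{equation}
\Lambda=2\ln R .
\end{equation}
The probe contains at least $R^2/(2D+1)^2$ sites whose boxes $B_D$ are disjoint, and therefore independent. Hence
\[
1-\exp\left[-R^2\,\Pi_{\rm loc}/(2D+1)^2\right]\le H\le R^2\,\Pi .
\]
For $H=1/2$, equation~(\ref{Pi}) then gives $|I-\Lambda|\le CL\ln(2+I/L)$. The right-hand side is at most $I/2+CL$, so that $I\le2\Lambda+CL$. We may thus replace $I$ by $\Lambda$ in the error term. \emph{For every thickness, adsorption energy and probe size, the fraction of slow subunits at the glass transition satisfies}
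\begin{equation}
\boxed{\ \frac h\xi\,\kappa(p_g)+\Big\lceil\frac{\epsilon_0}{\epsilon}\Big\rceil\phi_n(p_g)=\Lambda\,(1+\delta),
\qquad|\delta|\le C\,\frac L\Lambda\,\ln\Big(2+\frac\Lambda L\Big),\ } \label{main}
\end{equation}
\emph{where $L$ is evaluated at $p_g$ and $C$ is an absolute constant.}

This is our main result. The error $\delta$ tends to zero whenever $\Lambda/L\to\infty$, however close $p_g$ may be to $p_c$ or to $p_n$. With $\delta=0$ the equation has a unique root $p^*$, and the monotonicity of $I/\ln(1/p)$ gives $|p_g-p^*|\le|\ln(1+\delta)|/e$ when $\delta>-1$. The two functions $\kappa$ and $\phi_n$ depend neither on the adsorption nor on the probe. No cut-off is needed, because the first term takes over when $\epsilon$ grows.

\subsection{\textbf{Cost of a contact and radius of the aggregates}}

To interpret equation~(\ref{main}), we relate $\phi_n$ to a familiar quantity. Let $\rho$ be the largest lateral distance reached by the aggregate of a substrate site, and put
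\begin{equation}
\Sigma=\langle(1+\rho)^2\rangle=\sum_{r\ge0}(2r+1)P[\rho\ge r],\qquad\lambda=\ln(n+\Sigma). \label{Sigma}
\end{equation}
We assume here that $p_c/2\le p<p_n$. We shall show that $\phi_n\Sigma$ is of order one up to powers of $\lambda$. This is a surface analogue of the hyperscaling relations of Refs.~\cite{kesten,bcks}.

Let $\tau(W)$ be the probability that a finite set $W$ of substrate sites lies in one aggregate. For $|W|\ge2$, take a minimal slow tree which contains $W$, suppress its vertices of degree two which are not in $W$, and root it at a leaf. Let $x$ be a deepest leaf. Either its parent is a site $y$ of $W$, or its parent carries a second leaf $y$. In both cases, after exchanging $x$ and $y$ if necessary, the branch of $x$ covers a lateral distance of at least $|x-y|/2$. Removing this branch leaves the rest of $W$ connected. The BK inequality gives
\[
\tau(W)\le\sum_{x\ne y\in W}P\big[\rho\ge|x-y|/2\big]\,\tau(W\setminus\{x\}).
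\]
A three-point version of this argument appears in Ref.~\cite{glz}.

Let $\mu_k$ be the sum of $\tau(W)$ over the sets of $k$ sites, counted up to translation. Since $\sum_{x\ne0}P[\rho\ge|x|/2]\le16\Sigma$, we have $\mu_{k+1}\le16k\Sigma\mu_k$, with $\mu_1=1$. The number $S$ of contacts of the aggregate of the origin thus obeys
\[
\Big\langle\binom{S-1}{k}\Big\rangle=(k+1)\mu_{k+1}\le(k+1)!\,(16\Sigma)^k\le(32k\Sigma)^k .
\]
For the auxiliary value $m=1+\lceil32e\Sigma k^2\rceil$, Markov's inequality gives $g(m)\le e^{-k}$. On the other hand, equation~(\ref{glow}) gives $\ln g(m)\ge-2m\phi_n-CL$, and $L\le C(\lambda+\ln k)$.

We take $k=\lceil C_2\lambda\rceil$, with $C_2$ so large that $CL\le k/2$ both here and in equation~(\ref{ext}). Then $\phi_n\ge k/(4m)\ge c/(\lambda\Sigma)$. This choice also rules out the extended case, so equation~(\ref{conf}) holds with $\ell\le e^{C\lambda}$.

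For the converse we need an integer $K$ with the following property: for every $j\ge1$, the substrate square of radius $j$ is joined to lateral distance $Kj$ from its centre with probability at most $1/2$. Two results provide it.
\begin{itemize}
\item At $p_n$, the box $B_j(0)$ is joined to lateral distance $r>j$ with probability at most $(j/r)^{\delta_n}$, for some $\delta_n>0$ (Corollary 3.2 of Newman, Tassion and Wu \cite{ntw}). This gives a $K$ which depends on $n$, for all $p\le p_n$.
\item At $p_c$ in $\mathbb Z^3$, the cube of radius $j$ is joined to distance $r\ge j$ with probability at most $C(j/r)^c$ (Theorem 1.1 of the recent preprint of Guo, Li and Zeng \cite{glz}). This gives an absolute $K$ for $p\le p_c$.
\end{itemize}

Given $r>K$, let $Q$ be the substrate square of radius $j=\lfloor r/(K+1)\rfloor$. A site of $Q$ which is joined to lateral distance $r$ belongs to an aggregate which reaches distance $Kj$ from the centre. By the BK inequality, the mean number of such aggregates meeting $Q$ is at most $\sum_{i\ge1}2^{-i}=1$. Unless $A_Q(k')$ occurs, each of them has fewer than $k'$ sites in $Q$. Equation~(\ref{A}) therefore gives, for any $k'\ge1$,
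\[
|Q|\,P[\rho\ge r]\le k'+p^{-1}|Q|^3e^{-k'\phi_n}.
\]
With $k'=\lceil\phi_n^{-1}\ln(|Q|^3/p)\rceil$, we get $r^2P[\rho\ge r]\le C_K\phi_n^{-1}\ln(1+r)$, where $C_K$ depends only on $K$. This also holds for $1\le r\le K$, because $\phi_n$ is bounded. We insert it in equation~(\ref{Sigma}) for $r\le\ell^2$ and use equation~(\ref{conf}) beyond. Altogether,
\begin{equation}
c/\lambda\ \le\ \phi_n\,\Sigma\ \le\ C_K\,\lambda^2. \label{hyper}
\end{equation}

\subsection{\textbf{The three regimes of adsorption}}

Two consequences of equation~(\ref{main}) require no critical exponent. First, $\phi_n$ is non-increasing in $n$, and by (iv) its limit $\phi_\infty$ is positive for $p<p_c$. Thick films with $m\gg1$ which have the same transition temperature $T>T_g$ therefore lie on a straight line in the plane $(h,1/\epsilon)$:
\begin{equation}
\frac h{h_*(T)}+\frac{\epsilon_*(T)}\epsilon\simeq1,\qquad h_*=\frac{\Lambda\xi}\kappa,\qquad\epsilon_*=\frac{\epsilon_0\phi_\infty}\Lambda. \label{line}
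\end{equation}
Second, since $\kappa(p_c)=0$, the shift changes sign at
\begin{equation}
\epsilon_c\simeq\epsilon_0\,\phi_n(p_c)/\Lambda. \label{ec}
\end{equation}

We can bound this energy as follows. At $p_c$, the centre of a cube is joined inside the cube to more than $1/2$ boundary sites on average, since otherwise the argument leading to equation~(\ref{conf}) would give $\kappa(p_c)>0$. For $n\ge2$, take a cube of radius $\lfloor n/2\rfloor$ whose bottom face $Q$ lies on the substrate. By symmetry and equation~(\ref{A}),
\[
1/12\le k\,\pi(\lfloor n/2\rfloor)+p_c^{-1}|Q|^3e^{-k\phi_n}.
\]
The choice $k=\lceil\phi_n^{-1}\ln(24|Q|^3/p_c)\rceil$ gives $\phi_n(p_c)\le C\pi(\lfloor n/2\rfloor)\ln n$. At $p_c$ one has $\pi(r)\le Cr^{-c}$, a recent result of Feng which is also contained in Theorem 1.1 of Ref.~\cite{glz}. Thus $\Lambda\epsilon_c$ vanishes at least as a power of the thickness.

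The rest of this subsection is a scaling calculation and is not rigorous. Like Ref.~\cite{ls}, it assumes the usual scaling forms and the universality of the exponents \cite{stauffer,sotta}. In the bulk, $\kappa\sim(p_c-p)^{\nu_3}$ with $\nu_3\approx0.88$. In a film, $p_n-p_c\sim n^{-1/\nu_3}$, and close to $p_n$ the lateral correlation length is $\zeta_\parallel\sim n[n^{1/\nu_3}(p_n-p)]^{-4/3}$.

Below the correlation length, $P[\rho\ge r]$ behaves as $r^{y_s-2}$ for $r<n$ and as $n^{y_s-2}(r/n)^{-5/48}$ for $r>n$. Here $y_s\approx1.02$ is the fractal dimension of the trace of a critical aggregate on a wall \cite{deng}. Equations~(\ref{Sigma}) and (\ref{hyper}) then give, without the logarithms,
\begin{equation}
\phi_n\sim
\begin{cases}
n^{-y_s}\,[n^{1/\nu_3}(p_n-p)]^{91/36}&\text{for }\zeta_\parallel\gg n,\\
(p_c-p)^{\nu_3y_s}&\text{for }1/n\ll\kappa\ll1.
\end{cases}
\end{equation}
The number $91/36=\frac43(2-\frac5{48})$ is the gap exponent of 2D percolation. Equation~(\ref{main}) now contains two energy scales. The first is $\epsilon_c$, and the second is the energy $\epsilon_s$ at which its two terms are comparable:
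\begin{equation}
\epsilon_c\sim\frac{\epsilon_0}{\Lambda}\Big(\frac h\xi\Big)^{-y_s},\qquad\epsilon_s\sim\Lambda^{y_s}\epsilon_c .
\end{equation}
Their dependence on $h$ involves a surface exponent, where equation~(\ref{old}) has a bulk one. For $n\gg\Lambda\gg1$ they separate three regimes.

For $\epsilon\ll\epsilon_c$, we have $\kappa=0$ and $\phi_n(p_g)/\phi_n(p_c)\simeq\epsilon/\epsilon_c$. Therefore
\begin{equation}
\Delta T_g-\Delta T_g^-\sim|\Delta T_g^-|\,(\epsilon/\epsilon_c)^{36/91}. \label{r1}
\end{equation}
For $\epsilon_c\ll\epsilon\ll\epsilon_s$, the correlation length is smaller than the thickness, but collecting the contacts still costs more than crossing the film. The shift is then independent of $h$ and nearly linear in $\epsilon$:
\begin{equation}
\frac{\Delta T_g}{T_g}\sim N_c^{-1/2}\Big(\frac{\Lambda\epsilon}{\epsilon_0}\Big)^{1/(\nu_3y_s)},\qquad\frac1{\nu_3y_s}\approx1.11. \label{r2}
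\end{equation}
For $\epsilon_s\ll\epsilon\ll\epsilon_0$, the crossing dominates and the shift saturates gradually:
\begin{equation}
1-\frac{\Delta T_g}{\Delta T_g^+}\sim\frac{\epsilon_s}\epsilon,\qquad
\frac{\Delta T_g^+}{T_g}\sim N_c^{-1/2}\Big(\frac{\Lambda\xi}h\Big)^{1/\nu_3}. \label{r3}
\end{equation}

\section{\textbf{Discussion}}

Let us first compare our result with equation~(\ref{old}), without any scaling hypothesis. Let $\bar S=\sum_{m\ge1}\Pi$ be the mean number of contacts of the aggregate of a site of the free surface. At fixed thickness, the FKG inequality shows that $\bar S$ and the mean mass of that aggregate differ by a bounded factor. The criterion of Ref.~\cite{ls} thus amounts to $\bar S\sim m$.

In this paragraph, $p_c/2\le p<p_n$ and the constants may depend on $n$. An aggregate with $m$ contacts reaches a lateral distance of at least $(\sqrt m-1)/2$. The estimate of Ref.~\cite{ntw} quoted above then gives $\Pi\le Cm^{-2\alpha}$ for some $0<\alpha<1/2$. Equation~(\ref{Pi}) gives $\Pi\le Cm^Ce^{-m\phi_n/2}$. We sum the first bound up to $m=C\phi_n^{-1}\ln(2+1/\phi_n)$ and the second beyond, and find
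\begin{equation}
\bar S\le C\,\phi_n^{-(1-\alpha)}. \label{mean}
\end{equation}
At the transition, equation~(\ref{main}) gives $m\phi_n\ge1$ as soon as $\Lambda/L$ is large, and hence $\bar S\le Cm^{1-\alpha}$. For every thickness, the criterion $\bar S\sim m$ therefore fails by a power of $\epsilon$ at weak adsorption. If $\bar S$ and $1/\phi_n$ diverge as powers of $p_n-p$, the second exponent is strictly larger than the first.

The reason is that the mean includes the many sites which belong to small aggregates, whereas a large probe is held by the largest ones. Numerically, the onset exponent changes little, from $0.419$ to $0.396$. The main change occurs above $\epsilon_c$, where the regimes (\ref{r2}) and (\ref{r3}) replace a concave power law followed by an abrupt cut-off.

A second point is the definition of the transition. Replacing $1/2$ in equation~(\ref{def}) by another fixed number in $(0,1)$ changes only the constant in the error term. One may also object that a single aggregate resists only a very small force, and require instead that a given small fraction $e^{-\Lambda}$ of the free surface be anchored. This is the kind of criterion used for strong adsorption in Ref.~\cite{ls}, where the fraction was not specified. Equation~(\ref{Pi}) shows that it leads to the same law (\ref{main}). The measurement thus enters through the single number $\Lambda$, which is set by the size of the probe or by its sensitivity. This number fixes the prefactor of $\Delta T_g^+$.

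The role of rare aggregates has precedents. Rare chains control the hopping conduction across amorphous films \cite{pollak}, and the largest subcritical cluster in a sample grows as the logarithm of its size \cite{bazant,hofstad}. What is new here is the additivity of the two costs, its validity through both critical regions, and its application to $T_g$.

Our treatment has limits. The independence of the subunits, the rigidity of the aggregates and the Arrhenius law for desorption are assumptions taken from Refs.~\cite{lequeux,ls}. Another barrier which increases with $S$ would modify only equation~(\ref{m}). We have not evaluated the constant $C$, and equation~(\ref{main}) gives little information when $\Lambda$ is comparable to $L$, as it is for a sharp tip. The preprint \cite{glz} is used only for the uniformity in $n$ of the upper bound in equation~(\ref{hyper}) and for the decay of $\epsilon_c$. Equations~(\ref{Pi}), (\ref{main}) and (\ref{mean}) do not depend on it.

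\section{\textbf{Comparison with experiments}}

Fryer and co-workers \cite{fryer} found that, at fixed thickness, the shift varies roughly linearly with the interfacial energy $\sigma$. For polystyrene films of 20 nm, it vanishes near $2$ mJ/m$^2$ and reaches $+30$ K at $6.5$ mJ/m$^2$. To reproduce this with equation~(\ref{old}), $\epsilon$ must increase by a factor of at least $27$ while $\sigma$ increases by a factor of about $3$ \cite{ls}. Equation~(\ref{r2}) shows that the model itself contains a nearly linear regime above $\epsilon_c$. The comparison is only qualitative, because the relation between $\sigma$ and $\epsilon$ is unknown and these films are too thin for the power laws to be accurate. We note also that the observed change of sign occurs at about the same $\sigma$ for all the thicknesses studied. Neither equation~(\ref{old}) nor equation~(\ref{ec}) accounts for this.

For strong adsorption, the size of the shift can be estimated without exponents. To leading order, equation~(\ref{main}) reduces to $\kappa(p_g)=\Lambda\xi/h$. Bounding the connection probabilities by a sum over all lattice walks shows that $\kappa\ge t$ whenever $p\,(4+2\cosh t)<1$. Together with $\kappa\le\ln(1/p)$, this gives
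\begin{equation}
\frac1{4+2\cosh\kappa}\le p\le e^{-\kappa}.
\end{equation}
We take $\xi=2$ nm, $N_c=100$ and $T_g=375$ K, as in Ref.~\cite{ls}, and a probe of 1 mm, for which $\Lambda\approx26$. For $h=20$ nm we find $0.056\le p_g\le0.073$, and equation~(\ref{Tp}) gives a shift between 29 and 34 K. For $h=10$ nm we find $p_g\approx0.005$ and a shift of about 70 K. The measured values collected in Ref.~\cite{ls} are 30 K and about 50 K. No prefactor has been adjusted. These experiments did not use a mechanical probe of this kind, however, and $\delta$ need not be small for such thin films. Only the order of magnitude is significant.

A sharper test would be to measure $T_g$ mechanically on substrates of known adsorption energy, and to check that the lines of constant $T_g$ are straight in the plane $(h,1/\epsilon)$, as predicted by equation~(\ref{line}).

\section{\textbf{Conclusion}}

In the percolation model of the glass transition, the cost of crossing a film and the cost of anchoring to the substrate add. We have proved this for all thicknesses, adsorption energies and temperatures, with an explicit form for the error. The glass transition temperature seen by a large probe then follows from one equation, which joins the suspended film to the strongly adsorbed film without a cut-off or an adjustable prefactor. The relevant quantity is the decay rate of the distribution of contacts, which is governed by different exponents from its mean. With the usual scaling hypotheses, the shift starts as $\epsilon^{36/91}$, becomes nearly linear once it is positive, and saturates as $1/\epsilon$. Computing $\phi_n(p)$ numerically would give quantitative curves to compare with experiments and with mechanical simulations of the model.

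\end{document}
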